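\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
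\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Algebraic geometry of CYBE for arbitrary Lie algebras]{Algebraic geometry of the classical Yang--Baxter equation for arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the classical Yang--Baxter equation having a simple pole with non-degenerate residue, for an arbitrary finite dimensional quadratic Lie algebra over an arbitrary field. We prove that all such solutions arise from acyclic sheaves of Lie algebras on projective curves if and only if the Lie algebra is perfect. Modulo the center, every solution is algebraic, on a curve whose components have geometric genus at most one. For sums of simple Lie algebras of classical type in characteristic different from $2$ and $3$, the curve is a union of Weierstra\ss{} cubics.
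\end{abstract}

\maketitle

\section{Introduction}

Many infinite dimensional Lie bialgebras are defined by solutions of the classical Yang--Baxter equation (CYBE)
\begin{equation}\label{E:CYBE}
\left\{
\begin{array}{l}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0\\
r(x,y)=-r^{21}(y,x).
\end{array}
\right.
\end{equation}
Here $\fg$ is a finite dimensional Lie algebra, $r$ takes values in $\fg\otimes\fg$ and $r^{ij}=r^{ij}(x_i,x_j)$. For complex simple $\fg$, Belavin and Drinfeld \cite{BD1,BD2} showed that a non-degenerate solution is equivalent to an elliptic, a trigonometric or a rational one. Near a general point of the diagonal it has the form
\begin{equation}\label{E:Regular}
r(x,y)=\frac{\gamma(x)}{x-y}+h(x,y),\qquad \gamma\in(\fg\otimes\fg)\ps{x},\quad h\in(\fg\otimes\fg)\ps{x,y},
\end{equation}
where the tensor $\gamma(0)$ is non-degenerate. Solutions of this form make sense for any $\fg$ over any field $\kk$, and we call them \emph{regular}. They exist precisely when $\fg$ is \emph{quadratic}, i.e.~admits a non-degenerate symmetric invariant form.

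\smallskip
By a construction which goes back to Cherednik \cite{Ch} and was developed by Burban and Galinat \cite{BG}, a suitable sheaf of Lie algebras $\kA$ on a Weierstra\ss{} cubic $E$ with $H^0(E,\kA)=0=H^1(E,\kA)$ defines a solution of CYBE. For complex simple $\fg$, all elliptic \cite{BH} and all rational \cite{BG} solutions are obtained in this way. Abedin and Burban \cite{AB} and, independently, Polishchuk \cite{Po} proved the same for trigonometric solutions. Later Abedin \cite{A1}, using work of Ostapenko \cite{Os}, geometrized all regular solutions for central simple Lie algebras in characteristic zero. His method was then applied to Lie bialgebra structures on $\fg\ps{z}$ in \cite{AMSZ} and to other central simple algebras in \cite{A2}. To our knowledge, all earlier theorems of this kind assume both simplicity and characteristic zero.

\smallskip
In this paper we remove both assumptions and determine the exact range of the geometrization theorem. Let $\fg$ be a quadratic Lie algebra over an arbitrary field $\kk$.
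\begin{itemize}
\item \emph{All regular solutions for $\fg$ arise from acyclic self-dual sheaves of Lie algebras on projective curves if and only if $[\fg,\fg]=\fg$}; see Theorem \ref{T:Perfect}. The curves are allowed to be reducible and non-reduced.
\item The center is the only obstruction to algebraicity. For any $\fg$, \emph{every regular solution is, modulo the center, the expansion of an algebraic section on the square of a curve}; see Theorem \ref{T:General}.
\item In both cases, \emph{all components of the curve have geometric genus at most one}; see Theorem \ref{T:Genus}. So the genus bound contained in the Belavin--Drinfeld theorem needs no hypothesis on $\fg$ or $\kk$.
\item Let $\kk$ be algebraically closed of characteristic $\ne2,3$, and let $\fg$ be a sum of simple Lie algebras of classical type. In characteristic zero this covers all semisimple Lie algebras. Then \emph{the curve can be chosen as a union of Weierstra\ss{} cubics, and as a single cubic if $\fg$ is simple}; see Theorem \ref{T:Weierstrass}. This contains the geometrization theorem of \cite{AB} and extends the geometric trichotomy to positive characteristic.
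\end{itemize}

\smallskip
As in \cite{Po,A1}, the curve comes from the ring of multipliers of a Lagrangian subalgebra of $\fg\ls{z}$. The main point is to show that this ring is large. We do it by writing the multipliers as solutions of a system of linear equations. The genus bound is deduced from a statement on bilinear maps of coherent sheaves (Proposition \ref{P:Genus}), which does not involve the Killing form.

\smallskip
The paper is organized as follows. Section \ref{S:Manin} relates regular solutions to Manin triples, and Section \ref{S:Data} introduces geometric data on arbitrary projective curves. Both adapt known constructions to our generality. The geometrization theorems are proved in Section \ref{S:Geom}, and the resulting curves are studied in Section \ref{S:Curves}. The examples of Section \ref{S:Examples} show that Weierstra\ss{} cubics suffice neither for perfect complex Lie algebras nor for simple Lie algebras of Cartan type.

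\medskip
\noindent
\textit{List of notation}.

\noindent
$-$ $\kk$ is a field and $F=\kk\ls{z}$. The symbol $\dotplus$ denotes a direct sum of subspaces.

\noindent
$-$ $\fg\ne0$ is a Lie algebra over $\kk$ with basis $g_1,\dots,g_d$. We write $\fg'=[\fg,\fg]$, and $\bar\fg$ is the quotient of $\fg$ by its center. Next, $\fR=\fg\ls{z}$, $\fR_+=\fg\ps{z}$, $\fR'=\fg'\ls{z}$ and $\bar\fR=\bar\fg\ls{z}$.

\noindent
$-$ A \emph{curve} $X$ is a projective $\kk$-scheme of pure dimension one, and $\Omega$ is its dualizing sheaf. A \emph{Weierstra\ss{} curve} is an integral curve of arithmetic genus one over an algebraically closed field.

\section{Regular solutions and Manin triples}\label{S:Manin}

Let $r$ be a regular solution. Skew-symmetry implies that $\gamma$ is symmetric. Taking the residue of \eqref{E:CYBE} at $x_1=x_2$ and then at $x_2=x_3$, we get $[\gamma^{12},\gamma^{13}+\gamma^{23}]=0$. Since $\gamma$ is non-degenerate, it is invariant. Hence $\gamma(z)$ is the Casimir element of a symmetric invariant $F$-bilinear form $\beta\colon\fR\times\fR\to F$, which restricts to a perfect $\kk\ps{z}$-valued pairing on $\fR_+$. For any such $\beta$ we put
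\[
\langle a,b\rangle=\res_0\bigl(\beta(a,b)\,dz\bigr).
\]

Let $\iota_+$ and $\iota_-$ denote the expansions in $\kk\ls{x}\ls{y}$ and $\kk\ls{y}\ls{x}$, respectively. Write $\gamma(z)=\sum_i g_i^*(z)\otimes g_i$. For any series \eqref{E:Regular} with this $\gamma$ we have
\[
\iota_+r=\sum_{n\ge0}\sum_{i=1}^d w_{n,i}(x)\otimes g_iy^n,\qquad w_{n,i}\in z^{-n-1}g_i^*+\fR_+ .
\]
Let $\fW$ be the $\kk$-span of all $w_{n,i}$. The next statement is well known for simple Lie algebras in characteristic zero, see \cite[Subsection 5.1]{AB}. We give a proof which is valid in general.

\begin{proposition}\label{P:Manin}
The map $r\mapsto\fW$ is a bijection between regular solutions with the given $\gamma$ and isotropic Lie subalgebras $\fW$ such that $\fR=\fR_+\dotplus\fW$.
\end{proposition}

\begin{proof}
Clearly, $r\mapsto\fW$ is a bijection between all series \eqref{E:Regular} and all vector space complements of $\fR_+$. The projection onto $\fW$ along $\fR_+$ is $Pa=\sum w_{n,i}\langle g_iz^n,a\rangle$. Put $Q=1-P$. Pairing series with tensors by iterated residues, we obtain
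\begin{equation}\label{E:Kernel}
\langle\iota_+r,a\otimes b\rangle=\langle a,Pb\rangle .
\end{equation}
Since $(\iota_+-\iota_-)(x-y)^{-1}=\sum_{n\in\mathbb Z}x^{-n-1}y^n$, we also have $\langle\iota_-r,a\otimes b\rangle=\langle a,Pb\rangle-\langle a,b\rangle$. As $\fR_+$ is isotropic, the pairing of $\iota_-\bigl(r(x,y)+r^{21}(y,x)\bigr)$ with $a\otimes b$ equals
\[
\langle a,Pb\rangle-\langle a,b\rangle+\langle Pa,b\rangle=\langle Pa,Pb\rangle .
\]
So $r$ is skew-symmetric if and only if $\fW$ is isotropic. In this case $\fW^\perp=\fW$, and $Q$ is adjoint to $P$.

Put $\phi(a,b,c)=\langle[a,b],c\rangle$. Expand the left-hand side of the first equation in \eqref{E:CYBE} in $\kk\ls{x_1}\ls{x_2}\ls{x_3}$. Its pairing with $a\otimes b\otimes c$ is
\[
\phi(a,Pb,Pc)-\phi(Qa,b,Pc)+\phi(Qa,Qb,c)=\phi(Pa,Pb,Pc).
\]
This vanishes identically if and only if $[\fW,\fW]\subseteq\fW^\perp=\fW$.
\end{proof}

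For constant $\gamma$, the subalgebra $z^{-1}\fg[z^{-1}]$ gives Yang's solution $\gamma/(x-y)$. Thus every quadratic Lie algebra has a regular solution.

\section{Geometric CYBE data on arbitrary curves}\label{S:Data}

\subsection{Marked curves and lattices}
A \emph{marking} of a curve $X$ is an ample effective Cartier divisor $D$ together with a generator $z$ of its ideal in the completion $\widehat\kO$ of $\kO_X$ along $D$. The scheme $X^\circ=X\setminus D$ is affine. For a coherent sheaf $\kF$ with completion $\widehat\kF$ along $D$, we have the exact Mayer--Vietoris sequence
\begin{equation}\label{E:MV}
0\to H^0(X,\kF)\to\Gamma(X^\circ,\kF)\oplus\widehat\kF\to\widehat\kF[z^{-1}]\to H^1(X,\kF)\to0 .
\end{equation}
For $\kF=\Omega$, the trace map gives a functional $\Res\colon\widehat\Omega[z^{-1}]\to\kk$, which vanishes on $\widehat\Omega$ and on $\Gamma(X^\circ,\Omega)$. By Serre duality \cite[Proposition III.7.5]{Ha}, we have $\Hom(\kF,\Omega)=H^1(X,\kF)^*$.

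\smallskip
Let $V$ be a finite dimensional $F$-vector space, $V_0$ the $\kk\ps{z}$-span of a basis, and $V_n=z^{-n}V_0$. A $\kk$-subspace $\Lambda\subseteq V$ is \emph{discrete} if all $\Lambda\cap V_n$ are finite dimensional. It is \emph{cocompact} if $\Lambda+V_n=V$ for some $n$, and it is a \emph{lattice} if it has both properties. These notions do not depend on the basis. A cocompact subspace of a lattice has finite codimension in it. We need the following version of the Krichever--Mumford construction \cite{Mu}.

\begin{proposition}\label{P:Curve}
Let $C\ne0$ be a finite dimensional commutative $\kk$-algebra, and let $O\subset C\ls{z}$ be a unital subalgebra which is a lattice.
\begin{enumerate}
\item[(a)] There is a marked curve $X$ with $\Gamma(X^\circ,\kO)=O$ and $\widehat\kO=C\ps{z}$.
\item[(b)] For a finite dimensional $C$-module $M$, any $O$-stable lattice $\Lambda\subset M\ls{z}$ defines a coherent sheaf $\kF$ with $\Gamma(X^\circ,\kF)=\Lambda$ and $\widehat\kF=M\ps{z}$. Any $C$-bilinear map of modules respecting the lattices induces a bilinear map of sheaves.
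\end{enumerate}
\end{proposition}

\begin{proof}
By cocompactness, $O$ contains an element $f\in z^{-N}(1+zC\ps{z})$ with $N>0$. Then $M\ps{z}$ is free of rank $N\dim M$ over $\kk\ps{f^{-1}}$. For large $n$, the leading terms of elements of $\Lambda$ fill $z^{-n}M$. Hence $\Lambda$ is finitely generated over $\kk[f]$, and it is free since it has no torsion. Its rank is at most $N\dim M$, because $\dim(\Lambda\cap z^{-n}M\ps{z})-n\dim M$ is bounded for $n\ge0$. Being cocompact, $\Lambda$ spans $M\ls{z}$ over $\kk\ls{f^{-1}}$. So a $\kk[f]$-basis of $\Lambda$ is a $\kk\ls{f^{-1}}$-basis of $M\ls{z}$.

It follows that $\Lambda'=\Lambda[f^{-1}]\cap M\ps{z}$ is a finite free $\kk[f^{-1}]$-module with completion $M\ps{z}$, and $\Lambda'[f]=\Lambda[f^{-1}]$. This applies in particular to $\Lambda=O$. Gluing $\Spec O$ and $\Spec O'$ along $\Spec O[f^{-1}]$, we get a scheme $X$ which is finite and flat over $\PP^1$. The ideal $O'\cap zC\ps{z}$ defines a Cartier divisor $D$. It is ample, since $ND$ is the fiber over $\infty$. Finally, $\Lambda$ and $\Lambda'$ glue to the sheaf $\kF$, compatibly with bilinear maps.
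\end{proof}

\subsection{Expansions of sections}
Let $X$ be a marked curve and $O=\Gamma(X^\circ,\kO)$. Let $\kF$ be a coherent sheaf with a $\kk\ps{z}$-linear identification $\widehat\kF=M\ps{z}$, and put $\Lambda=\Gamma(X^\circ,\kF)$. Each $f\in O$ acts on $M\ls{z}$ by a matrix $f(z)$. We put $\Delta_f=f(x)\otimes1-1\otimes f(y)$.

Since $D$ is ample, there is $f\in O$ whose expansion lies in $z^{-N}\widehat\kO^\times$ for some $N>0$. For this $f$, the operator $\Delta_f$ is invertible on $(M\otimes M)\ls{x}\ls{y}$, and the open set $\{\Delta_f\ne0\}$ does not meet the diagonal $\Sigma$. Hence the natural map defined on $\Lambda\otimes\Lambda$ has a unique $(O\otimes O)$-linear extension
\[
\Gamma\bigl((X^\circ\times X^\circ)\setminus\Sigma,\ \kF\boxtimes\kF\bigr)\lar(M\otimes M)\ls{x}\ls{y}.
\]
We say that $s\in(x-y)^{-1}(M\otimes M)\ps{x,y}$ is the \emph{expansion} of a section $\rho$ if this map sends $\rho$ to $\iota_+s$.

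\begin{lemma}\label{L:Glue}
Assume that $\Lambda\to M\ls{z}$ is injective, that $s$ is skew-symmetric and that $\Delta_fs\in\Lambda\otimes_\kk M\ls{y}$ for all $f\in O$. Then $s$ is the expansion of a section.
\end{lemma}

\begin{proof}
The tensor $\sigma_f=\Delta_fs$ is symmetric, so it lies in $\Lambda\otimes\Lambda$. We have $\Delta_{f'}\sigma_f=\Delta_f\sigma_{f'}$, and the open sets $\{\Delta_f\ne0\}$ cover the complement of $\Sigma$. Hence the sections $\sigma_f/\Delta_f$ glue to the required one.
\end{proof}

\subsection{The solution attached to a geometric datum}

\begin{definition}
A \emph{geometric CYBE datum} $(X,\kA,B)$ consists of
\begin{itemize}
\item a curve $X$;
\item a coherent sheaf of Lie algebras $\kA$ with support $X$ and $H^0(X,\kA)=0=H^1(X,\kA)$;
\item a symmetric invariant form $B\colon\kA\otimes\kA\to\Omega$ which is perfect, i.e.~induces an isomorphism $\kA\to\mathcal Hom(\kA,\Omega)$.
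\end{itemize}
A \emph{trivialization} of the datum is a marking of $X$ together with a $\kk\ps{z}$-linear isomorphism of Lie algebras $\widehat\kA\cong\fg\ps{z}$.
\end{definition}

\begin{proposition}\label{P:Datum}
For a trivialized datum, the subalgebra $\fW=\Gamma(X^\circ,\kA)\subset\fR$ and the form $\langle a,b\rangle=\Res B(a,b)$ are as in Proposition \ref{P:Manin}. The corresponding regular solution $r$ is the expansion of a section $\rho$ of $\kA\boxtimes\kA$.
\end{proposition}

In this situation we say that $r$ \emph{arises} from $(X,\kA,B)$. This extends the construction of \cite{BG} and \cite[Subsection 5.2]{AB}.

\begin{proof}
By \eqref{E:MV} we have $\fR=\fR_+\dotplus\fW$, and both summands are isotropic. Elements of $\widehat\kO[z^{-1}]$ act by self-adjoint operators. So the form comes from the $F$-bilinear form $\beta(a,b)=\sum_n\langle z^na,b\rangle z^{-n-1}$, which is integral on $\fR_+$. For $n\ge0$, Serre duality identifies the map $H^0(\kA(nD))\to H^0(\mathcal Hom(\kA,\Omega)(nD))$ induced by $B$ with the map
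\begin{equation}\label{E:Serre}
\fW\cap z^{-n}\fR_+\lar H^1(\kA(-nD))^*=(\fR_+/z^n\fR_+)^*
\end{equation}
induced by $\langle-,-\rangle$. Its bijectivity for $n=1$ means that $\beta$ is perfect on $\fR_+$.

Let $f\in O$. By \eqref{E:Kernel}, the pairing of $\iota_+(\Delta_fr)$ with $a\otimes b$ is $\langle a,(fP-Pf)b\rangle$. The operator $fP-Pf$ takes values in $\fW$. For large $n$ it vanishes on $\fW+z^n\fR_+$, which has finite codimension. So it is a finite sum $\sum_j b_j\langle b_j',-\rangle$ with $b_j\in\fW$ and $b_j'\in\fR$. Thus $\Delta_fr=\sum_jb_j\otimes b_j'$, and Lemma \ref{L:Glue} applies.
\end{proof}

\section{Geometrization of regular solutions}\label{S:Geom}

Let $\fg$ be non-abelian, $r$ a regular solution and $\fR=\fR_+\dotplus\fW$ its Manin triple. We put $\fV=[\fW,\fW]\subset\fR'$ and denote by $\bar\fW$ the image of $\fW$ in $\bar\fR$.

\subsection{The ring of multipliers}
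The next lemma is a linear analogue of Selberg's lemma on centralizers in cocompact discrete subgroups.

\begin{lemma}\label{L:Kernel}
Let $T\colon V\to V'$ be a linear map of finite dimensional $F$-vector spaces. If $\Lambda\subseteq V$ is cocompact and $T(\Lambda)$ is discrete, then $\Lambda\cap\Ker T$ is cocompact in $\Ker T$.
\end{lemma}

\begin{proof}
Choose $n$ with $V=\Lambda+V_n$. The space $T(\Lambda)\cap T(V_n)$ is finite dimensional, so it lies in $T(\Lambda\cap V_m)$ for some $m\ge n$. Write $v\in\Ker T$ as $v=\lambda+u$ with $\lambda\in\Lambda$ and $u\in V_n$. Then $T\lambda=-Tu=T\lambda_0$ for some $\lambda_0\in\Lambda\cap V_m$. Hence $v=(\lambda-\lambda_0)+(u+\lambda_0)$ belongs to $(\Lambda\cap\Ker T)+(V_m\cap\Ker T)$.
\end{proof}

We view the bracket as a map $\bar\fg\times\bar\fg\to\fg'$. An element of $\bar\fg$ is determined by its brackets with all elements of $\bar\fg$. Let $\theta\colon\fg'\to\bar\fg$ be the canonical map. Let $C$ be the space of all $\xi\in\End_\kk(\bar\fg)$ such that
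\begin{equation}\label{E:C}
[\xi a,b]=[a,\xi b]\quad\text{and}\quad\bigl[[\xi a,b],c\bigr]=\bigl[[a,b],\xi c\bigr]
\end{equation}
in $\fg'$ for all $a,b,c\in\bar\fg$. This is a variant of Myasnikov's largest ring of scalars \cite{My}. The solutions of \eqref{E:C} in $\End_F(\bar\fR)$ form the space $C\ls{z}$.

\begin{lemma}\label{L:C}
The space $C$ is a commutative unital algebra. It acts faithfully on $\fg'$ by the rule $\xi[a,b]=[\xi a,b]$, and $\theta$ is $C$-linear. Moreover, $\langle\xi a,b\rangle=\langle a,\xi b\rangle$ for all $\xi\in C\ls{z}$, $a\in\fR'$ and $b\in\bar\fR$.
\end{lemma}

\begin{proof}
The form $\Phi(a,b,c)=\beta([a,b],c)$ on $\bar\fR$ is alternating and has zero radical. By the first equation in \eqref{E:C}, an element of $C\ls{z}$ can be moved from any argument of $\Phi$ to any other. Therefore
\begin{align*}
\Phi(\xi\zeta a,b,c)&=\Phi(\zeta a,\xi b,c)=\Phi(a,\xi b,\zeta c)\\
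&=\Phi(\xi a,b,\zeta c)=\Phi(\zeta\xi a,b,c).
\end{align*}
So $\xi\zeta=\zeta\xi$, and it follows that $\xi\zeta$ satisfies \eqref{E:C}. The form $\beta$ identifies $\fR'$ with the $F$-dual of $\bar\fR$, and the transpose of $\xi$ sends $[a,b]$ to $[\xi a,b]$. This gives the faithful action and the last assertion. The second equation in \eqref{E:C} now reads $[\theta(\xi[a,b]),c]=[\xi\theta[a,b],c]$, so $\theta$ is $C$-linear.
\end{proof}

The center of $\fg$ is the orthogonal complement of $\fg'$. Hence for perfect $\fg$ we have $\fg'=\fg=\bar\fg$, and $C$ is the centroid of $\fg$.

\begin{proposition}\label{P:Key}
The space $\fV$ is a lattice in $\fR'$, and
\[
O_\fV=\{\xi\in C\ls{z}\mid\xi\fV\subseteq\fV\}
\]
is a lattice in $C\ls{z}$. If $\fg$ is perfect, then so is $O_\fW=\{\xi\in C\ls{z}\mid\xi\fW\subseteq\fW\}$.
\end{proposition}

\begin{proof}
The subalgebra $\fW$ meets $az^{-n}+\fR_+$ for all $a\in\fg$ and $n\ge1$. Choose $w_i\in\fW\cap(g_iz^{-1}+\fR_+)$. Then $w_1,\dots,w_d$ is an $F$-basis of $\fR$. Comparing leading terms, we get
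\[
\sum_{i=1}^d[w_i,\fW]+z^{-1}\fg'\ps{z}=\fR'.
\]
Since $\fV\subseteq\fW$ is discrete, it is a lattice in $\fR'$, and $\sum_i[w_i,\fW]$ has finite codimension in it. So we can extend our list to $w_1,\dots,w_m\in\fW$ in such a way that
\begin{equation}\label{E:Gen}
\fV=\sum_{i=1}^m[w_i,\fW],\qquad\text{and also}\quad\fW=\fV+\sum_{i=1}^m\kk w_i\quad\text{if $\fg$ is perfect}.
\end{equation}
Consider the $F$-linear map $T\colon\bar\fR^m\to\fR^{m^2+m^3}$ which sends $(u_1,\dots,u_m)$ to the family
\[
[u_i,w_j]-[w_i,u_j],\qquad\bigl[[u_i,w_j],w_l\bigr]-\bigl[[w_i,w_j],u_l\bigr].
\]
We claim that $\xi\mapsto(\xi\bar w_1,\dots,\xi\bar w_m)$ is an isomorphism $C\ls{z}\to\Ker T$. Only surjectivity needs a proof. Let $(u_i)\in\Ker T$. If $\sum\lambda_i\bar w_i=0$ with $\lambda_i\in F$, then $[\sum\lambda_iu_i,w_j]=[\sum\lambda_iw_i,u_j]=0$ for all $j$, whence $\sum\lambda_iu_i=0$. So $\bar w_i\mapsto u_i$ defines an endomorphism of $\bar\fR$. It satisfies \eqref{E:C}, which proves the claim.

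Now $\bar\fW^m$ is cocompact, and $T(\bar\fW^m)\subseteq\fW^{m^2+m^3}$ is discrete. By Lemma \ref{L:Kernel}, the space
\[
\Lambda=\{\xi\in C\ls{z}\mid\xi\bar w_i\in\bar\fW\text{ for all }i\}
\]
is cocompact in $C\ls{z}$. For $\xi\in\Lambda$, formula \eqref{E:Gen} gives $\xi\fV=\sum[\xi\bar w_i,\fW]\subseteq\fV$. In the perfect case it also gives $\xi\fW\subseteq\fW$. Thus $O_\fV$ is cocompact, and so is $O_\fW\subseteq O_\fV$ in the perfect case. They are discrete, because the injective $F$-linear map $\xi\mapsto(\xi[w_i,w_j])_{i,j}$ sends $O_\fV$ into $\fV^{m^2}$.
\end{proof}

\subsection{Geometrization theorems}

\begin{theorem}\label{T:Perfect}
For a quadratic Lie algebra $\fg\ne0$ over an arbitrary field, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The Lie algebra $\fg$ is perfect.
\item[(b)] Every regular solution of CYBE arises from a geometric CYBE datum.
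\end{enumerate}
If $\fg$ is perfect, one can take for $\Gamma(X^\circ,\kO)$ the ring $O_\fW$, or any of its unital subalgebras of finite codimension.
\end{theorem}

\begin{proof}
Let $\fg$ be perfect and $O\subseteq O_\fW$ such a subalgebra. It is a lattice by Proposition \ref{P:Key}. Proposition \ref{P:Curve} gives a marked curve $X$ and a sheaf of Lie algebras $\kA$ with $\Gamma(X^\circ,\kA)=\fW$ and $\widehat\kA=\fg\ps{z}$. This sheaf is acyclic by \eqref{E:MV}. Its support is $X$, since $O$ acts faithfully on $\fW$.

By Lemma \ref{L:C}, the form $\langle-,-\rangle$ is a functional on $\fR\otimes_{C\ls{z}}\fR$. It vanishes on the images of $\fW\otimes\fW$ and $\fR_+\otimes\fR_+$, so by \eqref{E:MV} it descends to $H^1(X,\kA\otimes\kA)$. Serre duality yields a unique morphism $B\colon\kA\otimes\kA\to\Omega$ with $\Res B(a,b)=\langle a,b\rangle$. The same uniqueness, applied to $\kA^{\otimes2}$ and $\kA^{\otimes3}$, shows that $B$ is symmetric and invariant. All maps \eqref{E:Serre} are bijective and $D$ is ample, so $B$ is perfect. By construction, $r$ arises from $(X,\kA,B)$.

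\smallskip
Now let $\fg$ be not perfect (possibly abelian), and let $c\ne0$ be a central element. The field $\kk\ls{x}$ is not finitely generated over $\kk$. So there are $\psi_0,\psi_1,\ldots\in\kk\ps{x}$ which do not all lie in one finitely generated extension of $\kk$ inside $\kk\ls{x}$. Put $\psi=\sum_n\psi_n(x)x^ny^n$. For a constant Casimir element $\gamma$, the series
\[
r(x,y)=\frac{\gamma}{x-y}+\bigl(\psi(x,y)-\psi(y,x)\bigr)\,c\otimes c
\]
is a regular solution, because $c$ drops out of all commutators.

Suppose that $r$ arises from a datum. By Proposition \ref{P:Datum} it is the expansion of a section. Hence $\Delta_f^{\,l}\,r\in\fg\ls{x}\otimes_\kk\fg\ls{y}$ for some $l$ and some $f$ with $\Delta_f$ invertible. This tensor and the matrix $f(x)$ involve only finitely many series in $x$. If $L\subset\kk\ls{x}$ is the field which they generate over $\kk(x)$, then $\iota_+r$ has entries in $L\ls{y}$. But modulo Laurent polynomials in $x$, the coefficient of $y^n$ in $\iota_+r$ is $x^n\psi_n(x)\,c\otimes c$. So all $\psi_n$ lie in $L$, a contradiction.
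\end{proof}

\begin{theorem}\label{T:General}
Let $r$ be a regular solution for an arbitrary non-abelian Lie algebra $\fg$, and let $\bar r$ be its image under $\fg\otimes\fg\to\bar\fg\otimes\bar\fg$. Let $X$ be the marked curve defined by $O_\fV$. Then there is a coherent sheaf of Lie algebras $\bar\kA$ on $X$, with completion $\bar\fg\ps{z}$ and $H^1(X,\bar\kA)=0$, such that $\bar r$ is the expansion of a section
\[
\rho\in\Gamma\bigl((X^\circ\times X^\circ)\setminus\Sigma,\ \bar\kA\boxtimes\bar\kA\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:C}, $\Lambda=O_\fV\bar\fW$ is a Lie subalgebra of $\bar\fR$ over $O_\fV$. We have $\Lambda+\bar\fg\ps{z}=\bar\fR$. Also, $\Lambda$ is discrete, since the injective $F$-linear map $a\mapsto([a,w_i])_{i\le d}$ sends it into $\fV^d$. Let $\bar\kA$ be the sheaf attached to $\Lambda$ by Proposition \ref{P:Curve}. Then $H^1(X,\bar\kA)=0$ by \eqref{E:MV}.

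Let $\bar P\colon\fR'\to\bar\fR$ be induced by $P$, and let $f\in O_\fV$. For $a,b\in\fR'$, the pairing of $\iota_+(\Delta_f\bar r)$ with $a\otimes b$ equals $\langle a,(f\bar P-\bar Pf)b\rangle$. The operator $f\bar P-\bar Pf$ takes values in $\Lambda$. It vanishes on $\fV$, because $f\fV\subseteq\fV$ and $\bar P=\theta$ on $\fV$. It also vanishes on $z^n\fg'\ps{z}$ for large $n$. The sum of these two spaces has finite codimension in $\fR'$. Hence $\Delta_f\bar r\in\Lambda\otimes_\kk\bar\fg\ls{y}$, and we conclude by Lemma \ref{L:Glue}.
\end{proof}

\section{On the curves attached to regular solutions}\label{S:Curves}

\subsection{The genus bound}

\begin{proposition}\label{P:Genus}
Let $\kk$ be algebraically closed. Let $\mu\colon\kF\otimes\kF'\to\kG$ be a morphism of coherent sheaves on a curve $X$, where
\[
H^1(X,\kF)=H^1(X,\kF')=H^0(X,\kG)=0 .
\]
If $\mu$ is non-zero at the generic point $\eta$ of an irreducible component, then this component has geometric genus at most one.
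\end{proposition}

\begin{proof}
Let $Y$ be the normalization of the reduced component, and assume that its genus is at least two. Replacing $\kF$ by its image, we may suppose that $\kF\subseteq\mathcal Hom(\kF',\kG)$ and $\kF_\eta\ne0$. Call a line bundle $\kL$ on $X$ \emph{special} if it has degree zero on every component and there is a morphism $\kF'\to\kG\otimes\kL$ which is non-zero at $\eta$. Let $\Xi\subseteq\Pic^0(Y)$ be the set of pullbacks of special line bundles. We show that $\Xi$ is both finite and infinite.

\smallskip
\noindent
\underline{Step 1}: $\Xi$ is finite. Fix a polarization of $X$. The slope of a pure one-dimensional sheaf is its Euler characteristic divided by its multiplicity. We use the corresponding Harder--Narasimhan and Jordan--H\"older filtrations \cite[Sections 1.3 and 1.5]{HL}. Tensoring with a special $\kL$ preserves slopes.

The sheaf $\kG$ is pure, and all its subsheaves have slope $\le0$. All pure quotients of $\kF'$ have slope $\ge0$. Let $\kG_0\subseteq\kG$ and $\kF'\twoheadrightarrow\kF_0'$ be the Harder--Narasimhan factors of slope zero. Any morphism $\kF'\to\kG\otimes\kL$ then comes from a morphism $\kF_0'\to\kG_0\otimes\kL$. Semistable sheaves of slope zero form an abelian category in which all objects have finite length. So for special $\kL$ we have $\kE'\cong\kE\otimes\kL$, where $\kE'$ and $\kE$ are composition factors of $\kF_0'$ and $\kG_0$ which are non-zero at $\eta$.

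There are only finitely many pairs $(\kE',\kE)$. Pull back to $Y$, divide out the torsion and take determinants. This shows that each pair determines a fixed positive power of the pullback of $\kL$. Hence $\Xi$ is finite.

\smallskip
\noindent
\underline{Step 2}: $\Xi$ is infinite. Choose an irreducible affine open neighborhood $U$ of $\eta$ such that $U_0=U_{\mathrm{red}}$ is smooth. By smoothness there is a retraction $\pi\colon U\to U_0$, and it is finite. After shrinking $U$, the sheaves $\pi_*\kO_U$ and $\pi_*(\kF|_U)$ are free. Let $n>0$ be the rank of the latter. For a closed point $p\in U_0$, we denote the Cartier divisor $\pi^{-1}(p)$ of $X$ by $p$ as well.

Since $H^1(X,\kF)=0$, there are $n$ global sections of $\kF(p)$ whose polar parts at $p$ are linearly independent. Their determinant $\delta_p$ is a regular function on $U_0\setminus\{p\}$ with a pole of order $n$ at $p$. If $\delta_p(q)=0$, then a non-trivial linear combination of these sections is a section of $\kF(p-q)$. It is non-zero at $\eta$, so $\kO_X(p-q)$ is special.

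We claim that $\delta_p$ has a zero for infinitely many $p$. Otherwise, after shrinking $U_0$, the group $\Pic(U_0)$ is annihilated by $n$. This group is the quotient of the divisible group $\Pic^0(Y)$ by a finitely generated subgroup. So it vanishes, and $\Pic^0(Y)$ is finitely generated. This is impossible for a non-zero divisible group.

Thus $\Xi$ contains the class of $p-q$ for infinitely many pairs $p\ne q$. Suppose that $p-q\sim p'-q'$ for another such pair. Then $p+q'$ and $p'+q$ are distinct equivalent divisors. Hence $Y$ is hyperelliptic, and $p',q'$ are the conjugates of $q,p$. So each class comes from at most two pairs, and $\Xi$ is infinite.
\end{proof}

\begin{theorem}\label{T:Genus}
Let $X$ be a curve constructed in Theorem \ref{T:Perfect} or Theorem \ref{T:General}. Over an algebraic closure of $\kk$, every irreducible component of $X$ has geometric genus at most one.
\end{theorem}

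\begin{proof}
Let $\kF$ be the sheaf $\kA$ or $\bar\kA$, respectively. Let $\kG$ be the sheaf attached to the lattice $\fV\subset\fg'\ls{z}$. Then $H^1(X,\kF)=0$ and $H^0(X,\kG)=\fV\cap\fR_+=0$. The support of $\kG$ is $X$, since $\fV$ is a faithful module. The bracket $\kF\otimes\kF\to\kG$ is surjective over the dense open set $X^\circ$. These properties are preserved by field extensions, so Proposition \ref{P:Genus} applies to every component.
\end{proof}

\subsection{Orders in simple Lie algebras of classical type}
From now on, $\kk$ is algebraically closed of characteristic $\ne2,3$. A simple Lie algebra $\fs$ is \emph{of classical type} if it is the quotient of $\mathrm{Lie}(G)$ by its center, for a simply connected simple algebraic group $G$. Exceptional root systems are included. The Killing form of $\fs$ may vanish. We use the following facts.
\begin{enumerate}
\item[(i)] We have $\fs=\fh\oplus\bigoplus_\alpha\kk e_\alpha$. The roots are pairwise distinct non-zero functionals which span $\fh^*$, and $[e_\alpha,e_{\alpha'}]\ne0$ whenever $\alpha+\alpha'$ is a root \cite[Chapter II]{Se}.
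\item[(ii)] The reduction of the invariant form for which long roots have square length $2$ is a non-degenerate form $\kappa$ on $\fs$. Over any algebraically closed field, each automorphism of $\fs$ is the product of an element of $G$ and a graph automorphism \cite{St}, and therefore preserves $\kappa$.
\item[(iii)] In the Lie algebra of a connected linear algebraic group, each element lies in a Borel subalgebra, and each semisimple element is tangent to a maximal torus \cite[14.25 and 11.8]{Bo}.
\end{enumerate}

\begin{lemma}\label{L:Orders}
Let $R\supset\kk$ be a valuation ring of an algebraically closed field $L$, with maximal ideal $\fp$ and residue field $\kk$. Let $\fo\subset\fs_L$ be a Lie subalgebra which is the $R$-span of an $L$-basis. Then $\kappa(\fo,\fo)\subseteq R$. If $\kappa$ is non-degenerate on $\fl=\fo/\fp\fo$, then $\fl\cong\fs$.
\end{lemma}

\begin{proof}
By (iii), any $a\in\fo$ is conjugate to $h+n$, where $h\in\fh_L$ and $n$ is a sum of positive root vectors. The eigenvalues $\alpha(h)$ of $\ad a$ lie in $R$. So $h\in\fh_R$ and $\kappa(a,a)=\kappa(h,h)\in R$. Polarization gives the first claim.

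Assume that $\kappa$ is non-degenerate on $\fl$. Choose $a\in\fo$ whose class in $\fl$ is a regular element. The Fitting null component $\fl^0$ of this class is nilpotent \cite[Theorem III.1]{Ja}. After a conjugation, the semisimple part of $a$ is an element $h\in\fh_L$. Put $h_\alpha=[e_\alpha,e_{-\alpha}]$ and
\[
\Psi=\{\alpha\mid\alpha(h)\in\fp\},\quad\fm=\fh_L\oplus\bigoplus_{\alpha\in\Psi}Le_\alpha,\quad\fm'=\sum_{\alpha\in\Psi}(Le_\alpha+Lh_\alpha).
\]
The orthogonal projection onto $\fm$ is a polynomial in $\ad a$ with coefficients in $R$. Hence $\fo^0=\fo\cap\fm$ is an orthogonal summand of $\fo$ with reduction $\fl^0$.

We show that $\Psi=\emptyset$. Let $G_\Psi$ be the connected reductive subgroup of maximal rank with root system $\Psi$. It acts trivially on $\fm/\fm'$. By (iii), each $b\in\fo^0$ is $G_\Psi(L)$-conjugate to the sum of an element $s(b)\in\fh_L$ and of positive root vectors. As above,
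\[
s(b)\in\fh_R,\qquad\kappa(b,b)=\kappa\bigl(s(b),s(b)\bigr),\qquad s(b)\equiv b\pmod{\fm'} .
\]
Since $\fl^0$ is nilpotent, we have $\alpha(s(b))\in\fp$, and so $\kappa(s(b),h_\alpha)\in\fp$, for all $\alpha\in\Psi$. Let $b'\in\fo\cap\fm'$. Then $s(b+b')-s(b)$ lies in $\fh_R\cap\fm'=\sum_{\alpha\in\Psi}Rh_\alpha$. Therefore
\[
\kappa(b+b',b+b')-\kappa(b,b)=\kappa\bigl(s(b+b')-s(b),\,s(b+b')+s(b)\bigr)\in\fp
\]
for all $b\in\fo^0$. Taking $b=0$ gives $\kappa(b',b')\in\fp$, and then $\kappa(\fo^0,b')\subseteq\fp$. So $b'\in\fp\fo$. But every non-zero subspace of $\fs_L$ meets $\fo\setminus\fp\fo$. Hence $\fm'=0$, as claimed.

Now $\fo^0\subseteq\fh_R$, and $\kappa$ is perfect on both modules, so they are equal. By (i), $\fo=\fh_R\oplus\bigoplus_\alpha Rc_\alpha e_\alpha$ for some $c_\alpha\in L^\times$. Let $v_\alpha$ be the valuation of $c_\alpha$. Non-degeneracy gives $v_{-\alpha}=-v_\alpha$. As $\fo$ is a subalgebra, $v_\alpha+v_{\alpha'}\ge v_{\alpha+\alpha'}$ whenever $\alpha+\alpha'$ is a root. Passing to the opposite roots, we see that equality holds. So a diagonal automorphism of $\fs_L$ maps $\fs_R$ onto $\fo$.
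\end{proof}

\subsection{Weierstra\ss{} curves}
In characteristic zero, integrality of the invariant form on orders was used for the same purpose in \cite{A1,A2}. Lemma \ref{L:Orders} makes this idea available in our setting.

\begin{theorem}\label{T:Weierstrass}
Let $\fg=\fg_1\oplus\dots\oplus\fg_n$, where all $\fg_i$ are simple of classical type. Then every regular solution arises from a geometric CYBE datum $(E,\kA,B)$ with the following properties.
\begin{enumerate}
\item[(a)] The curve $E$ is reduced, and its components are Weierstra\ss{} curves. The smooth ones are connected components of $E$. The others are glued at their singular points, which form a single point $s\in E$.
\item[(b)] The divisor $D$ consists of smooth points $p_1,\dots,p_n$. At every smooth point of the component containing $p_i$, the fiber of $\kA$ is isomorphic to $\fg_i$.
\item[(c)] On each component, $B=K\omega$, where the form $K$ is induced by $\kappa$ and $\omega$ generates the dualizing sheaf of this component.
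\end{enumerate}
In particular, if $\fg$ is simple then $E$ is an elliptic, a nodal or a cuspidal cubic.
\end{theorem}

\begin{proof}
Here $C=\kk^n$. Let $(X,\kA,B)$ be the datum defined by $O_\fW\subset F^n$. Then $X$ is reduced, $D$ consists of smooth points $p_i$, and the completion of $\kA$ at $p_i$ is $\fg_i\ps{z}$. Let $\nu\colon\widetilde X\to X$ be the normalization and $\kB=\nu^*\kA/\text{torsion}$. We realize $\Omega$ as the sheaf of Rosenlicht differentials. Then $\nu_*\Omega_{\widetilde X}\subseteq\Omega$, and $\Res$ is the sum of the residues at the points $p_i$.

Let $Y$ be a component of $\widetilde X$ with function field $\KK$, and let $\fA$ be the generic fiber of $\kB$ on $Y$. As $D$ is ample, $Y$ contains some $p_i$. This gives $\KK\subset F$ and $\fA\otimes_\KK F=\fg_i\ls{z}$. We claim that $\kappa(\fA,\fA)\subseteq\KK$. An automorphism $\tau$ of the algebraic closure $\bar F$ over $\KK$ acts semilinearly on $\fA\otimes_\KK\bar F=\fg_i\otimes\bar F$ in two ways, fixing either $\fA$ or $\fg_i$. The two actions differ by a linear automorphism, which preserves $\kappa$ by (ii). So every $\tau$ fixes the elements of $\kappa(\fA,\fA)$, which are therefore purely inseparable over $\KK$. The extension $F/\KK$ is separable, and the claim follows.

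Let $K$ be the resulting form on $\fA$. Again by (ii), for any field $L\supseteq\KK$, every isomorphism $\fA\otimes_\KK L\cong\fg_j\otimes L$ takes $K$ to $\kappa$. By the Nullstellensatz, such an isomorphism exists for $L=\bar\KK$ and $j=i$. Given a point $q\in Y$, we extend its valuation to $\bar\KK$ and apply Lemma \ref{L:Orders} to the order generated by $\kB_q$. We get $K(\kB,\kB)\subseteq\kO_Y$, and $\kB|_q\cong\fg_i$ wherever $K$ is perfect.

Since $\fA$ is absolutely simple, $B=K\omega$ for a non-zero rational differential $\omega$ on $Y$. Doing this for all $Y$, we get a divisor $S=-\mathrm{div}(\omega)$ on $\widetilde X$. Let $\kB^\vee$ be the sheaf of rational sections $a$ of $\kB$ with $B(a,\kB)\subseteq\Omega_{\widetilde X}$. Integrality of $K$ and perfectness of $B$ on $\kA$ give
\begin{equation}\label{E:Chain}
\nu_*\bigl(\kB(-S)\bigr)\subseteq\nu_*\kB^\vee\subseteq\kA\subseteq\nu_*\kB .
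\end{equation}
Hence $S$ is effective. So on each $Y$, either the genus is one and $S=0$, or the genus is zero and $\deg S=2$. Outside $S$ we have $\kB^\vee=\kB$, so $K$ is perfect there. Moreover, $S$ does not meet $D$, because both $B$ and $K$ are perfect at each $p_j$.

By \eqref{E:Chain}, the algebra $\kk+\Gamma\bigl(\widetilde X\setminus D,\kO(-S)\bigr)$ is contained in $O_\fW$. It is a lattice by the Riemann--Roch theorem, so Theorem \ref{T:Perfect} applies to it. Its curve $E$ is obtained from $\widetilde X$ by contracting the subscheme $S$, if non-empty, to one point $s$. Contracting a divisor of degree two on $\PP^1$ gives a nodal or a cuspidal cubic whose dualizing sheaf is generated by $\omega$. By \eqref{E:Chain}, the new sheaf agrees with $\kB$ away from $s$. The form $B$ is unchanged at the generic points, since it is determined by $\langle-,-\rangle$. This proves (a)--(c).
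\end{proof}

\begin{remark}
Let $\fg$ be simple and $\kk=\CC$. Then $K$ is proportional to the Killing form, and the stalk $\kA_s$ is isotropic because $K\omega$ takes values in $\Omega_E$. So $(E,\kA)$ is a datum in the sense of \cite[Subsection 5.2]{AB}.

Let $r$ be a twist of the standard trigonometric solution, expanded at $x=y=1$. Then $K(\fW,\fW)\subset\CC(x)$, so the function field of $E$ lies in $\CC(x)$ and $E$ is not elliptic. The differential $\omega$ is a non-zero multiple of $dx/x$. It is not exact in $\CC(x)$, so $E$ is not cuspidal. Hence $E$ is nodal, which is the geometrization theorem of \cite{AB}. \hfill$\lozenge$
\end{remark}

\begin{remark}
In positive characteristic one has to allow $\gamma$ in \eqref{E:Regular} to depend on $x$. If $\fg$ is simple of classical type and $\gamma$ is constant, then $\omega$ is a multiple of $dz$ and is annihilated by the Cartier operator. So in this case $E$ is cuspidal or supersingular elliptic. \hfill$\lozenge$
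\end{remark}

\section{Explicit examples}\label{S:Examples}

We finish by showing that the hypothesis on $\fg$ in Theorem \ref{T:Weierstrass} cannot be omitted. We use pencils of Lie brackets, whose relation to decompositions of loop algebras is known from the work of Golubchik and Sokolov \cite{GS}.

Let $H$ be a finite dimensional vector space with a non-degenerate symmetric form $\beta_0$. Let $[-,-]_z$ be a family of Lie brackets on $H$, of degree at most one in $z$, for which $\beta_0$ is invariant. Put $\fg_\lambda=(H,[-,-]_\lambda)$ and $\fg=\fg_0$. Then
\[
\bigl(\PP^1,\ H\otimes\kO(-\infty),\ \beta_0\,dz\bigr)
\]
is a geometric CYBE datum. If the family is trivial over $\kk\ps{z}$, we get a regular solution $r$ for $\fg$, with $\fW=z^{-1}H[z^{-1}]$.

\begin{lemma}\label{L:Pencil}
Suppose that $\fg_\lambda\not\cong\fg$ for at least three values $\lambda\in\kk$. Then $r$ does not arise from a datum on a Weierstra\ss{} curve $E$, marked by a smooth point, whose fibers at all smooth points are isomorphic to $\fg$.
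\end{lemma}

\begin{proof}
The lattice $\Gamma(E^\circ,\kO)\subset F$ would preserve $\fW$. So it would be a subalgebra of finite codimension in $\kk[z^{-1}]$, and $\PP^1\to E$ would be the normalization. If $\lambda$ maps to a smooth point, the fiber there is $\fg_\lambda$. But at most two points of $\PP^1$ lie over the singular point.
\end{proof}

The conclusion is not affected by gauge transformations and changes of variable, since these only change the trivialization. In the examples below, $\lambda_1,\dots,\lambda_n\in\kk^\times$ are distinct.

\begin{example}
Let $\kk$ have characteristic $p>3$, and let $n\ge3$. On the algebra $\kk[u_1,v_1,\dots,u_n,v_n]/(u_i^p,v_i^p)$, let $\int$ be the coefficient of the top monomial. Put $H=\Ker(\int)/\kk$, $\beta_0(a,b)=\int ab$ and
\[
[a,b]_z=\sum_{i=1}^n\Bigl(1-\frac z{\lambda_i}\Bigr)\Bigl(\frac{\partial a}{\partial u_i}\frac{\partial b}{\partial v_i}-\frac{\partial a}{\partial v_i}\frac{\partial b}{\partial u_i}\Bigr).
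\]
The form $\beta_0$ is invariant, since $\int$ vanishes on partial derivatives. Here $\fg$ is the simple Hamiltonian Lie algebra of dimension $p^{2n}-2$; see \cite[Section 4.4]{SF}. The substitution $u_i\mapsto(1-z/\lambda_i)u_i$ trivializes the family over $\kk\ps{z}$. The element $u_i$ is central in $\fg_{\lambda_i}$. By Lemma \ref{L:Pencil}, the trichotomy of Theorem \ref{T:Weierstrass} fails for this simple Lie algebra.
\end{example}

\begin{example}
Let $\kk=\CC$, $n\ge5$ and $J=\mathrm{diag}(1-z/\lambda_1,\dots,1-z/\lambda_n)$. Equip $\mathfrak{so}_n$ with the brackets $aJb-bJa$. Let $H=\mathfrak{so}_n\oplus\mathfrak{so}_n^*$ be the semidirect product with the coadjoint module, and let $\beta_0$ be the canonical form. Then $\fg$ is perfect, and $a\mapsto J^{1/2}aJ^{1/2}$ induces a trivialization over $\CC\ps{z}$. The Levi factor of $\fg_{\lambda_i}$ is $\mathfrak{so}_{n-1}$, so Lemma \ref{L:Pencil} applies again. Thus, although the geometric genus is always at most one, the number of degenerate fibers has no bound independent of $\fg$.
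\end{example}

\end{document}
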